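\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\PP{\mathbb P^{n-1}}
\def\cP{\mathcal P}
\def\cN{\mathcal N}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\cS{\mathcal S}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\dbar{\bar\partial}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\ev{\operatorname{ev}}
\def\WF{\operatorname{WF}}

\begin{document}
\title[Extremal discs and the Morera property]
{Extremal discs and the Morera property on convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
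\maketitle

\section{Introduction}

Let $D\subset\C^n$, $n\ge2$, be a smoothly bounded convex domain and let $f\in C(\partial D)$. There are two ways to test $f$ along a complex line $L$. The strong test asks that $f$ extend holomorphically into $L\cap D$. This means that all the moments
\begin{equation}\label{moments}
\int_{L\cap\partial D}f\,t^m\,dt,\qquad m=0,1,2,\dots,
\end{equation}
vanish, $t$ being an affine coordinate on $L$. The weak test, or Morera condition, asks this for $m=0$ only. A function that passes either test on all lines extends holomorphically to $D$ (Stout \cite{S}, Globevnik and Stout \cite{GS}). The lines that meet a fixed open set are already enough; see \cite{AS,KM}.

A much thinner family is formed by the lines tangent to an inner domain $D_2\Subset D_1=D$. For concentric balls the strong test on this family suffices (Rudin \cite{R}), and in \cite{GS} this was conjectured for all convex pairs. Dinh \cite{D} treats $C^1$ functions when the sections are far from real analytic, and Agranovsky \cite{A} treats real analytic data. For continuous functions, Baracco, Tumanov and Zampieri \cite{BTZ} prove the analogous statement for the extremal discs of $D_1$. They take $D_1$ strongly convex of class $C^6$, and $D_2$ of class $C^2$ and strongly convex with respect to these discs. They expect the last hypothesis to be unnecessary. Discs and lines through finitely many points are studied in \cite{B1,B2,G}. All these results use the strong test.

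Less is known about the weak test on the tangent family. For concentric balls it suffices when $n\ge3$, by Berenstein, Chang, Pascuas and Zalcman \cite{BCPZ}. When $n=2$ it fails for certain ratios of the radii \cite{GS}. As far as we know, results of this kind have so far required a large group of symmetries.

In this paper we show that at most two moments are needed in the theorem of \cite{BTZ}, and we remove the convexity of $D_2$. We parametrize each extremal disc $\phi$ so that $\phi(0)$ is the Lempert projection of the origin, and consider the moments $\int_{|\tau|=1}f(\phi(\tau))\tau^m\,d\tau$. In the ball they are equivalent to \eqref{moments}. We use only the discs that touch $D_2$ without entering it. Theorem~\ref{main} says that $f$ extends holomorphically to $D_1$ in the following cases.
\begin{itemize}
\item The first two moments vanish, $f$ is continuous, and $D_2$ is any Lipschitz domain. This contains the theorem of \cite{BTZ}.
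\item The first moment vanishes, $n\ge3$, $f$ is continuous, and the domains are as in \cite{BTZ} with smooth boundaries.
\item The first moment vanishes (the first two if $n=2$), $f$ and $\partial D_1$ are smooth, and $D_2$ is arbitrary.
\end{itemize}
The counts, two for $n=2$ and one for $n\ge3$, are optimal. When $D_1$ is the ball, the second case extends the theorem of \cite{BCPZ} on lines to every smooth strongly convex inner domain. The limits of our method are described in Remark~\ref{open}.

From \cite{BTZ} and \cite{T} we borrow the idea of lifting the discs to the projectivized cotangent bundle and using the compactness of its fibers. We add two ingredients. First, the Fourier coefficients of $f$ along the discs satisfy a two-term recursion. It is analogous to those of John \cite{J} and of Guillemin and Kazhdan \cite{GK}, and the underlying geometry is close to the twistor correspondence of LeBrun and Mason \cite{LM}. Because of it, two moments control the tangential Cauchy--Riemann equations. Second, the discs through a boundary point form an exact symplectic manifold. If the first moment vanished on the tangent family while its normal derivative did not, this manifold would contain a closed symplectic submanifold of dimension $2n-4$. That is impossible for $n\ge3$.

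\section{Extremal discs}

In this section $D\subset\C^n$ is a bounded domain containing the origin. It has a defining function $\rho$ of class $C^k$, $6\le k\le\infty$, with positive definite real Hessian. We write $\Delta$ for the unit disc, $\xi\cdot z=\sum\xi_jz_j$ and $\rho_z=(\partial\rho/\partial z_j)$. We put $X=D\times\PP$ and denote by $\pi:X\to D$ the projection.

An extremal disc is a complex geodesic $\phi:\Delta\to D$ of the Kobayashi metric. We use the following facts from Lempert \cite{L}; see also \cite[\S2]{BTZ} and, for $k=\infty$, \cite[\S2]{BPT}.
\begin{itemize}
\item[(L1)] An extremal disc embeds $\bar\Delta$ in $\bar D$, with $\phi(\partial\Delta)\subset\partial D$. It has a unique holomorphic dual map $\psi:\bar\Delta\to\C^n$ such that
\begin{equation}\label{dual}
\psi\cdot\phi'=1,\qquad \psi(\tau)=\tau\lambda(\tau)\rho_z(\phi(\tau))\ \text{ with }\lambda(\tau)>0\text{ for }|\tau|=1.
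\end{equation}
If $\mu$ is an automorphism of $\Delta$, then $\phi\circ\mu$ is extremal, with dual map $(\psi\circ\mu)/\mu'$.
\item[(L2)] The parameters $(\phi(0),\phi'(0)/|\phi'(0)|)$ identify the set $\cP$ of extremal discs with $D\times S^{2n-1}$. The map $\cP\ni\phi\mapsto(\phi,\psi)\in C^{2,1/2}(\bar\Delta)$ is of class $C^{k-4}$. If $k=\infty$, then $\phi(\tau)$ and $\psi(\tau)$ are smooth on $\cP\times\bar\Delta$.
\item[(L3)] Up to reparametrization, two distinct points of $D$ lie on exactly one extremal disc, which depends continuously on them. Each point of $X$ lies on the \emph{lift} $\tau\mapsto(\phi(\tau),[\psi(\tau)])$ of exactly one extremal disc.
\end{itemize}

By convexity, $\Re(\psi\cdot\phi/\tau)>0$ on $\partial\Delta$. Hence $\psi\cdot\phi$ has exactly one zero in $\Delta$, and it is simple.

\begin{Def}
An extremal disc is \emph{normalized} if $\psi(0)\cdot\phi(0)=0$. We denote by $\cN$ the set of normalized discs, and by $\cG=\cN/S^1$ its quotient by the rotations $\phi(\tau)\mapsto\phi(e^{i\theta}\tau)$.
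\end{Def}

Every extremal disc can be normalized, uniquely up to rotation. So $\cG$ is the set of unparametrized extremal discs. In the unit ball the normalized discs are $b+\tau v$ with $b\perp v$ and $|b|^2+|v|^2=1$.

We need the linearized theory in an explicit form. Fix $\phi\in\cP$. On $\C^n\times\C^n$ let
\[
\Omega\big((u_1,w_1),(u_2,w_2)\big)=w_1\cdot u_2-w_2\cdot u_1 ,
\]
and for $\tau\in\bar\Delta$ let
\[
E_\tau=\{(u,w):\ \psi(\tau)\cdot u=0,\ \ w\cdot\phi'(\tau)=\psi'(\tau)\cdot u\}.
\]
This is the $\Omega$-orthogonal complement of the vectors $(0,\psi)$ and $(\phi',\psi')$, whose $\Omega$-product is $1$. Thus $E_\tau$ is complementary to their span, $\dim_\C E_\tau=2n-2$, and $\Omega$ is nondegenerate on $E_\tau$.

A \emph{Jacobi field} is a map $J=(u,w)$, continuous on $\bar\Delta$ and holomorphic in $\Delta$, such that $J(\tau)\in E_\tau$ for all $\tau$ and
\begin{equation}\label{bc}
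w-\tau\lambda\,d\rho_z(u)\in\R\psi\quad\text{on }\partial\Delta .
\end{equation}
Here $d\rho_z(u)$ is the derivative of $\rho_z$ at $\phi(\tau)$ in the direction $u$. For $p\in\partial D$ put
\[
\sigma_p(a,b)=\Im\sum\rho_{z_j\bar z_l}(p)\,a_j\bar b_l .
\]
A direct computation shows that any two Jacobi fields satisfy
\begin{equation}\label{levi}
\Omega(J_1,J_2)=-2i\tau\lambda\,\sigma_{\phi(\tau)}(u_1,u_2)\quad\text{on }\partial\Delta .
\end{equation}

\begin{Pro}\label{jacobi}
\textup{(a)} The tangent vectors $\delta\in T_\phi\cP$ correspond bijectively to the pairs $(J,q)$, where $J$ is a Jacobi field and $q=\alpha+i\beta\tau-\bar\alpha\tau^2$ with $\alpha\in\C$, $\beta\in\R$, by
\begin{equation}\label{split}
(\delta\phi,\delta\psi)=J+(q\phi',\,q\psi'-q'\psi).
\end{equation}
For each $\tau_0\in\Delta$ the map $J\mapsto J(\tau_0)$ is a real isomorphism onto $E_{\tau_0}$.

\textup{(b)} There are an antilinear involution $j$ of $E_0$ and complex linear isomorphisms $P(\tau):E_0\to E_\tau$, $\tau\in\bar\Delta$, holomorphic in $\tau$ and preserving $\Omega$, such that the Jacobi field with value $x$ at $0$ is
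\[
J_x(\tau)=P(\tau)(x+\tau\,jx).
\]
The form $\Omega$ is purely imaginary on $E^\R=\{y\in E_0:jy=y\}$.

\textup{(c)} If $\tau_0\in\Delta$ and $P(\tau_0)v=(0,\nu)\ne0$, then $\Omega(v,jv)\ne0$.
\end{Pro}

\begin{proof}
(a) Given $\delta$, put $q=\psi\cdot\delta\phi$. On $\partial\Delta$ the vector $\delta\phi$ is tangent to $\partial D$, so $q/\tau$ is purely imaginary there. Hence $q$ has the stated form. Such polynomials are the infinitesimal automorphisms of $\Delta$, and by (L1) the last term of \eqref{split} is the corresponding variation of $(\phi,\psi)$. Subtracting it leaves a variation $(u,w)$ with $\psi\cdot u=0$. Differentiating \eqref{dual} gives \eqref{bc} and $w\cdot\phi'=-\psi\cdot u'=\psi'\cdot u$. So $(u,w)$ is a Jacobi field. The fields obtained in this way form a space of real dimension $\dim\cP-3=4n-4$.

Now let $J=(u,w)$ be any nonzero Jacobi field. Then $u\not\equiv0$, for otherwise \eqref{bc} and $w\cdot\phi'=0$ would give $w=0$. On $\partial\Delta$ we have
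\[
\Re(w\cdot u/\tau)=\lambda\Re(d\rho_z(u)\cdot u)\ge \mathrm{const}\,|u|^2
\]
by strong convexity. If $u(\tau_0)=0$, the residue theorem gives
\begin{equation}\label{pos}
\Re\frac{w(\tau_0)\cdot u'(\tau_0)}{(1-|\tau_0|^2)^2}
=\frac1{2\pi}\int_{|\tau|=1}\Re\frac{w\cdot u}{\tau}\,\frac{|d\tau|}{|\tau-\tau_0|^4}>0 .
\end{equation}
In particular $J(\tau_0)\ne0$. Since $\dim_\R E_{\tau_0}=4n-4$, part (a) follows.

(b) Put $P_x=\frac12(J_x-iJ_{ix})$ and $Q_x=\frac12(J_x+iJ_{ix})$. They are respectively linear and antilinear in $x$, with $P_x(0)=x$ and $Q_x(0)=0$. The holomorphic map $\tau P_x+Q_x/\tau$ equals $(\Re\tau)J_x+(\Im\tau)J_{ix}$ on $\partial\Delta$. It is therefore a Jacobi field, namely $J_{jx}$ with $jx:=Q_x'(0)$. Comparing the parts that are linear and antilinear in $x$, we get $Q_x=\tau P_{jx}$ and $Q_{jx}=\tau P_x$. Hence $j^2x=x$, and the formula for $J_x$ holds with $P(\tau)x=P_x(\tau)$.

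For $y\in E^\R$ we have $J_y=(1+\tau)P(\tau)y$. By \eqref{levi}, if $y_1,y_2\in E^\R$, the holomorphic function $\Omega(P(\tau)y_1,P(\tau)y_2)$ is purely imaginary on $\partial\Delta$. So it is an imaginary constant. Thus $P(\tau)$ preserves $\Omega$, and in particular it is invertible.

(c) Let $J_x=(u,w)$ be the Jacobi field with value $(0,\nu)$ at $\tau_0$. Then $v=x+\tau_0jx$, so $jx=(jv-\bar\tau_0v)/(1-|\tau_0|^2)$. Therefore
\[
\nu\cdot u'(\tau_0)=\Omega(J_x(\tau_0),J_x'(\tau_0))
=\Omega(P(\tau_0)v,P'(\tau_0)v)+\frac{\Omega(v,jv)}{1-|\tau_0|^2}.
\]
The real part is positive by \eqref{pos}. Replacing $v$ by $iv$ changes the sign of the first term on the right and preserves the second. Hence $\Re\Omega(v,jv)>0$.
\end{proof}

Let now $\phi\in\cN$. By \eqref{split}, the derivative of $\psi(0)\cdot\phi(0)$ along $(J_x,q)$, where $x=(u,w)$, is
\[
w\cdot\phi(0)+q(0)\,(\psi\cdot\phi)'(0).
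\]
So $\cN$ is a $C^{k-4}$ manifold of dimension $4n-3$. Its tangent space is given by an equation $q(0)=\alpha(x)$, where $\alpha$ is a \emph{complex linear} form on $E_0$. The rotations are generated by $V=(0,i\tau)$.

For $y\in E^\R$ put $l(\tau)=\alpha(y)-\overline{\alpha(y)}\,\tau$ and
\[
A_y=\big(J_y,(1+\tau)l\big),\qquad B_y=\big(J_{iy},i(1-\tau)l\big).
\]
These are real tangent vectors to $\cN$. When $y$ runs over a basis of $E^\R$, they form together with $V$ a basis of $T_\phi\cN$. Locally they can be chosen as vector fields of class $C^{k-5}$, hence at least $C^1$. Write $P(\tau)y=(u_y,w_y)$ and $h_y=u_y+l\phi'$. Then
\begin{equation}\label{AB}
A_y\phi=(1+\tau)h_y,\qquad B_y\phi=i(1-\tau)h_y .
\end{equation}
Modulo multiples of $\psi$, the same formulas hold for $A_y\psi$ and $B_y\psi$, with $w_y+l\psi'$ in place of $h_y$. Define the complex vectors
\[
Z_y=A_y-iB_y,\qquad \cL_y=\bar Z_y-\tau Z_y=(1-\tau)A_y+i(1+\tau)B_y .
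\]

Let $\Phi(\phi,\tau)=(\phi(\tau),[\psi(\tau)])$. This is a $C^2$ map on $\bar\cM=(\cN\times\bar\Delta)/S^1$. It sends $\{|\tau|=1\}$ into the manifold
\[
\cE=\{(p,[\rho_z(p)]):p\in\partial D\},\qquad \dim_\R\cE=2n-1 .
\]
For $f\in C(\partial D)$ and $\phi\in\cN$, let $F_m(\phi)$, $m\in\mathbb Z$, be the Fourier coefficients of $f\circ\phi$. Put
\[
F^+=\sum_{m\ge0}F_m\tau^m,\qquad F^-=\sum_{m\ge1}\overline{F_{-m}}\,\tau^m .
\]
These are continuous functions on $\cM=(\cN\times\Delta)/S^1$, holomorphic in $\tau$. They depend continuously on $f$, locally uniformly on $\cM$.

\begin{Pro}\label{chain}
\textup{(a)} $\Phi$ is a diffeomorphism of $\cM$ onto $X$. When $y$ runs over a basis of $E^\R$, the vectors $\cL_y$ and $\partial/\partial\bar\tau$ are mapped to a basis of the $(0,1)$-vectors of $X$.

\textup{(b)} If $f\in C^1(\partial D)$, then $\bar Z_yF_m=Z_yF_{m-1}$ for all $m$, and
\begin{equation}\label{dbarF}
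\cL_yF^+=Z_yF_{-1},\qquad \cL_yF^-=\tau\,\overline{Z_yF_{-1}} .
\end{equation}
\end{Pro}

\begin{proof}
(a) $\Phi$ is bijective by (L1) and (L3). Suppose that $d\Phi$ annihilates $((J_x,q),\delta\tau)$ at $(\phi,\tau)$. Then $J_x(\tau)+(q(\tau)+\delta\tau)(\phi',\psi')$ is a multiple of $(0,\psi)$. Hence $J_x(\tau)=0$, so $x=0$, $q=i\beta\tau$ and $\delta\tau=-q(\tau)$. This is the direction of the circle action, so $\Phi$ is a local diffeomorphism on $\cM$.

By \eqref{AB} and its analogue for $\psi$, we have $\cL_y\phi(\tau)=0$ and $\cL_y\psi(\tau)\in\C\psi(\tau)$. So $\cL_y$ annihilates the holomorphic coordinates of $X$, as does $\partial/\partial\bar\tau$. These $2n-1$ vectors are independent modulo the circle action.

(b) For $|\tau|=1$, the vector $\cL_y$ is a complex multiple of a real vector. Since it annihilates $\phi(\tau)$, it annihilates $f(\phi(\tau))$. Taking Fourier coefficients gives the recursion, and summing the recursion gives \eqref{dbarF}.
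\end{proof}

We identify $\cM$ with $X$. This gives a submersion $\Pi:X\to\cG$ whose fibers are the lifts. Functions on $\cG$ will also be regarded as functions on $\cN$ and on $X$.

In the rest of this section $k=\infty$. Let $\ev:\cN\to\partial D$ be the map $\ev(\phi)=\phi(1)$, and let $\Gamma_p=\ev^{-1}(p)$. For $\phi\in\Gamma_p$ put
\[
t(\phi)=i\lambda(1)\phi'(1)\in T_p\partial D .
\]
By \eqref{dual} we have $\rho_z(p)\cdot t=i$. So $t$ takes values in an affine space parallel to the complex tangent space $T^\C_p\partial D$.

\begin{Pro}\label{beta}
The map $\ev$ is a submersion, and $T_\phi\Gamma_p=\{B_y:y\in E^\R\}$. The map $y\mapsto dt(B_y)$ is an isomorphism of $E^\R$ onto $T^\C_p\partial D$ that carries $\Omega$ to a nonzero multiple of $\sigma_p$. In particular $t^*\sigma_p$ is an exact symplectic form on $\Gamma_p$.
\end{Pro}

\begin{proof}
By \eqref{levi} at $\tau=1$,
\[
\Omega(y_1,y_2)=-2i\lambda(1)\,\sigma_p(u_{y_1}(1),u_{y_2}(1)).
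\]
Hence $y\mapsto u_y(1)$ is injective, and so it is an isomorphism onto $T_p^\C\partial D$. Since $l(1)$ is purely imaginary, $h_y(1)-u_y(1)$ is a real multiple of $V\phi(1)=i\phi'(1)$. By \eqref{AB}, $A_y\phi(1)=2h_y(1)$ and $B_y\phi(1)=0$. This proves the first sentence.

Again by \eqref{AB}, $B_y(i\phi'(1))=h_y(1)$. So $dt(B_y)-\lambda(1)u_y(1)$ is a real multiple of $t$. This multiple is zero because $\rho_z(p)\cdot t$ is constant. Finally, $\sigma_p$ has constant coefficients and is therefore exact.
\end{proof}

\begin{Pro}\label{symp}
Let $\varrho$ be a smooth real function near $\phi\in\Gamma_p$, with $\varrho(\phi)=0$ and $d\varrho(\phi)\ne0$. Suppose that for some $\tau_0\in\Delta$ we have $\varrho\le0$ at all nearby discs that pass through $z_0=\phi(\tau_0)$. Then $y\mapsto Z_y\varrho$ maps $E^\R$ onto $\C$, and $t^*\sigma_p$ is nondegenerate on the $(2n-4)$-dimensional space
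\[
H=\{B_y:Z_y\varrho=0\}.
\]
\end{Pro}

\begin{proof}
Let $(J_x,q)\in T_\phi\cN$ with $J_x=(u,w)$. If $u(\tau_0)=0$, then $((J_x,q),-q(\tau_0))$ is tangent to the submanifold $\{(\tilde\phi,\tau):\tilde\phi(\tau)=z_0\}$ of $\cN\times\Delta$. On this submanifold $\varrho$ has a local maximum at $(\phi,\tau_0)$, so $d\varrho(J_x,q)=0$.

It follows that in general $d\varrho(J_x,q)=\Re(\nu\cdot u(\tau_0))$ for some $\nu\in\C^n$. Adding a multiple of $\psi(\tau_0)$, we may assume that $\nu\cdot\phi'(\tau_0)=0$. Then $(0,\nu)=P(\tau_0)v$ for some $v\ne0$, and
\[
A_y\varrho=\Re\big((1+\tau_0)\,\Omega(v,y)\big),\qquad
B_y\varrho=\Re\big(i(1-\tau_0)\,\Omega(v,y)\big).
\]
The numbers $1+\tau_0$ and $i(1-\tau_0)$ are independent over $\R$, so $Z_y\varrho=0$ if and only if $\Omega(v,y)=0$. Write $v=v_1+iv_2$ with $v_1,v_2\in E^\R$. As $\Omega$ is imaginary on $E^\R$, the condition says that $y$ is $\Omega$-orthogonal to $v_1$ and $v_2$. By Proposition~\ref{jacobi}(c), $\Omega(v_1,v_2)=\frac i2\Omega(v,jv)\ne0$. So these $y$ form a symplectic subspace of codimension $2$, and Proposition~\ref{beta} completes the proof.
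\end{proof}

\begin{Rem}\label{leaf}
Suppose that Proposition~\ref{symp} applies at every point of a hypersurface $N=\{\varrho=0\}\subset\cN$. Then $\ev|_N$ is a submersion. On its fibers $N_p=N\cap\Gamma_p$ we have the nowhere vanishing real $1$-form $\gamma(B_y)=A_y\varrho$, whose kernel is $H$.

\emph{If $n\ge3$, no nonempty closed manifold in $N_p$ has the spaces $H$ as its tangent spaces.} Indeed, $(t^*\sigma_p)^{n-2}$ would be an exact volume form on it, contrary to Stokes' theorem.
\end{Rem}

\section{The main result}

Let $D_1=D$ be as in Section~2, the origin being an arbitrary point of $D_1$. Let $D_2\Subset D_1$ be a domain.

\begin{Def}
An extremal disc of $D_1$ \emph{supports} $D_2$ if it meets $\partial D_2$ but not $D_2$. Following \cite{BTZ}, a domain $D_2$ with a $C^2$ defining function $r$ is \emph{strongly convex with respect to the extremal discs} if every extremal disc tangent to $\partial D_2$ at $\phi(\tau_0)$ satisfies $r(\phi(\tau))\ge\kappa|\tau-\tau_0|^2$ on $\Delta$ for some $\kappa>0$.
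\end{Def}

For $f\in C(\partial D_1)$ we consider the following conditions, each required for all normalized extremal discs $\phi$ that support $D_2$:
\begin{gather}
\int_{\partial\Delta}f(\phi(\tau))\,d\tau=0,\tag{$M_1$}\\
\int_{\partial\Delta}f(\phi(\tau))\,d\tau=\int_{\partial\Delta}f(\phi(\tau))\,\tau\,d\tau=0.\tag{$M_2$}
\end{gather}

\begin{Thm}\label{main}
Let $D_1\subset\C^n$, $n\ge2$, be a bounded strongly convex domain with $C^6$ boundary that contains the origin. Let $D_2\Subset D_1$ be a domain and let $f\in C(\partial D_1)$. In each of the following cases $f$ is the boundary value of a function holomorphic in $D_1$ and continuous on $\bar D_1$.
\begin{itemize}
\item[(a)] $\partial D_2$ is Lipschitz and $(M_2)$ holds.
\item[(b)] $n\ge3$, both boundaries are $C^\infty$, $D_2$ is strongly convex with respect to the extremal discs, and $(M_1)$ holds.
\item[(c)] $\partial D_1$ and $f$ are $C^\infty$, and either $n\ge3$ and $(M_1)$ holds, or $n=2$ and $(M_2)$ holds.
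\end{itemize}
\end{Thm}

\begin{Rem}
If $\partial D_2$ is $C^1$, every supporting disc is tangent to it. So (a) contains the main theorem of \cite{BTZ}.

For $n=2$ one cannot replace $(M_2)$ by $(M_1)$ in any of the three cases. This is shown by the example of \cite{GS}: $D_1$ is the unit ball, $D_2$ is the concentric ball of radius $1/\sqrt3$, and $f=z_1\bar z_2^2$. On the normalized disc $b+\tau v$ one finds
\[
F_{-1}=v_1\bar v_2^2\,\frac{1-3|b|^2}{1-|b|^2}.
\]
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cU=\Pi(D_2\times\PP)$ be the set of discs that meet $D_2$, and let $W=\Pi^{-1}(\cU)$. Both sets are open and connected. The closure $\bar\cU=\Pi(\bar D_2\times\PP)$ is compact, and $\partial\cU$ consists of the supporting discs. Thus $(M_1)$ says that $F_{-1}=0$ over $\partial\cU$, and $(M_2)$ says that $F_{-1}=F_{-2}=0$ there.

The closure $\bar W$ of $W$ in $\hat X=\C^n\times\PP$ is compact, and it meets $\partial D\times\PP$ only in $\cE$. Let $O$ be the component of $\hat X\setminus\bar W$ that contains $(\C^n\setminus\bar D)\times\PP$, and put $\cV=\Pi(O\cap X)$. Then $\cV$ is a union of components of $\cG\setminus\bar\cU$. Hence $\Pi^{-1}(\cV)\subset O$ and $\partial\cV\subset\partial\cU$.

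The set $O$ contains $(\partial D\times\PP)\setminus\cE$. So every $z\in D$ near $\partial D$ lies on a disc of $\cV$. By (L3) it also lies on a disc of $\cU$. Since $\PP$ is connected, \emph{every $z\in D$ near $\partial D$ lies on a disc of $\partial\cV$.}

We begin with three lemmas common to all cases.

\begin{Lem}\label{reduce}
Suppose that $F^\pm=g^\pm\circ\pi$ on $\Pi^{-1}(\partial\cV)$, where $g^\pm$ are holomorphic in $D$. Then $g^+$ is the required extension of $f$.
\end{Lem}

\begin{proof}
The set $Y=\{\tau=0\}=\{(z,[\xi])\in X:\xi\cdot z=0\}$ is a connected complex manifold. It is mapped homeomorphically onto $\cG$ by $\Pi$, and onto $D$ by $\pi$. Since $F^-=0$ on $Y$, the holomorphic function $g^-\circ\pi|_Y$ vanishes on the copy of $\partial\cV$. This set separates $\cV$ from $\cU$, whereas a proper analytic subset cannot disconnect $Y$. Hence $g^-=0$.

So for discs of $\partial\cV$ the function $F^+$ is the Poisson integral of $f\circ\phi$, which is jointly continuous in $\phi$ and $\tau\in\bar\Delta$. Let $z_s\to p\in\partial D$, and write $z_s=\phi_s(\tau_s)$ with $\phi_s$ over $\partial\cV$. By compactness, every subsequence has a further subsequence along which $(\phi_s,\tau_s)\to(\phi,\tau)$. Then $\phi(\tau)=p$ and $g^+(z_s)=F^+(\phi_s,\tau_s)\to f(p)$.
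\end{proof}

\begin{Lem}\label{fiber}
Every holomorphic function $G$ on $W$ equals $g\circ\pi$ for some $g$ holomorphic in $D$.
\end{Lem}

\begin{proof}
$G$ is constant on $\{z\}\times\PP$ for $z\in D_2$. Since $W$ is connected, $G$ is locally a function of $z$ alone. Fix $b\in D_2$. By (L3), the lifts of the discs through $b$ define a continuous section $s:D\setminus\{b\}\to W$ of $\pi$. So $g=G\circ s$ is holomorphic, and it extends across $b$. We have $G=g\circ\pi$ over $D_2$, and therefore on $W$.
\end{proof}

\begin{Lem}\label{solve}
Let $\Theta$ be a $1$-form on $X$ with measure coefficients, supported in $\Pi^{-1}(\bar\cU)$. Assume that its mass on $\{|\tau|>1-\eps\}$, computed in a metric on $\bar\cM$, is $O(\eps)$. If the $(0,1)$-part $T$ of $\Theta$ is $\dbar$-closed in $X$, then $T=\dbar G$ for some $G\in L^1_{\rm loc}(X)$ that vanishes on $\Pi^{-1}(\cV)$.
\end{Lem}

\begin{proof}
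As $\Phi$ is $C^1$ on $\bar\cM$, the current $T$ has finite mass in $\hat X$. Extend it by zero. We claim that it remains $\dbar$-closed.

Let $\eta$ be a test form on $\hat X$ of bidegree $(2n-1,2n-3)$. Let $\kappa_\eps$ be a smooth function of $|\tau|$, equal to $1$ for $|\tau|<1-2\eps$ and to $0$ for $|\tau|>1-\eps$, with derivative $O(1/\eps)$. Then
\[
0=\int\Theta\wedge d(\kappa_\eps\eta)=\int\kappa_\eps\,T\wedge\dbar\eta+\int\Theta\wedge d\kappa_\eps\wedge\Phi^*\eta .
\]
The last integral involves only the restrictions of $\Phi^*\eta$ to the level sets of $|\tau|$. The restriction to $\{|\tau|=1\}$ is zero, because $\deg\eta=4n-4>2n-1=\dim\cE$. By continuity, the restrictions are uniformly $o(1)$ on the relevant set. So the integral is $O(\eps)\,O(1/\eps)\,o(1)$, and the claim follows.

Let $G$ be the convolution, in the variable $z_1$, of $1/(\pi z_1)$ with the coefficient of $d\bar z_1$ in $T$. Since $T$ is closed and has compact support, $\dbar G=T$. In particular $G$ is locally integrable, and it is holomorphic off $\bar W$. It vanishes for large $|z_2|$, hence on all of $O$.
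\end{proof}

Let $\chi$ be the characteristic function of $\cU$.

\begin{Pro}\label{lip}
Let $\partial D_2$ be Lipschitz. Then $\chi$ has bounded variation. If the currents $F^\pm\dbar\chi$ are $\dbar$-closed in $X$, then the conclusion of the theorem holds.
\end{Pro}

\begin{proof}
By a cone we mean a truncated open circular cone with vertex $0$. Near any point of $\bar D_2\times\PP$, choose $C^1$ coordinates in which $\Pi$ is a linear projection. Since $\partial D_2$ is Lipschitz, there is a cone $C$ such that $a+C\subset D_2\times\PP$ for all nearby $a\in\bar D_2\times\PP$. Projecting, we cover $\bar\cU$ by finitely many compact sets $K_i$, each lying in a chart of $\cG$, with cones $C_i$ such that
\[
K_i+C_i\subset\cU .
\]
No two points of $K_i\cap\partial\cU$ differ by a vector of $C_i$, so this set lies locally on a Lipschitz graph. Hence $\partial\cU$ has finite $(4n-5)$-dimensional measure, and $\chi$ has bounded variation \cite[\S5.11]{EG}.

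Let $F$ be $F^+$ or $F^-$. Its means over the circles $|\tau|=\mathrm{const}$ satisfy $\frac1{2\pi}\int|F|\,d\theta\le\sup|f|$. So Lemma~\ref{solve} applies to $\Theta=F\,d\chi$. The resulting function $G$ is holomorphic in $W$, and by Lemma~\ref{fiber} it equals $g\circ\pi$ there.

The finitely many closed sets $K_i\cap\partial\cV$ cover $\partial\cV$. So their interiors relative to $\partial\cV$ have dense union. Let $a$ be a point of such an interior. In a small cylinder around $a$, the set $\partial\cV$ lies on a Lipschitz graph over the hyperplane orthogonal to the axis of $C_i$. Neither side of the graph meets $\partial\cV$. The upper side contains points of $a+C_i$, so it is disjoint from $\cV$. Since $a\in\bar\cV$, the lower side must lie in $\cV$. Thus the whole graph belongs to $\partial\cV$, and by the cone property the upper side lies in $\cU$ near $a$.

Over a neighborhood of $a$ we therefore have $G=\chi\cdot(g\circ\pi)$ almost everywhere. The equation $\dbar G=F\dbar\chi$ becomes $(F-g\circ\pi)\,\dbar\chi=0$. As $\chi$ is real, the support of $\dbar\chi$ there is $\Pi^{-1}(\partial\cV)$, and so $F=g\circ\pi$ on this set. By density and continuity, $F=g\circ\pi$ on all of $\Pi^{-1}(\partial\cV)$. Now apply Lemma~\ref{reduce}.
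\end{proof}

\smallskip\noindent
{\bf Case (a).} First let $f$ be an arbitrary $C^1$ function, with no moment condition. Then $\dbar(F^\pm\dbar\chi)=\dbar F^\pm\wedge\dbar\chi$. We pull this form back to $\cN\times\Delta$ and compute its components in the frame of Proposition~\ref{chain}. Those involving $\partial/\partial\bar\tau$ vanish. Let $Z_1,Z_2$ be two of the fields $Z_y$, and let $\cL_1,\cL_2$ be the corresponding fields $\cL_y$. By \eqref{dbarF},
\begin{equation}\label{comp}
\begin{aligned}
(\dbar F^+\wedge\dbar\chi)(\cL_1,\cL_2)&=b-\tau a,\\
(\dbar F^-\wedge\dbar\chi)(\cL_1,\cL_2)&=\tau\bar a-\tau^2\bar b,
\end{aligned}
\end{equation}
where
\begin{equation}\label{ab}
\begin{aligned}
a&=Z_1F_{-1}\cdot Z_2\chi-Z_2F_{-1}\cdot Z_1\chi,\\
b&=Z_1F_{-1}\cdot\bar Z_2\chi-Z_2F_{-1}\cdot\bar Z_1\chi .
\end{aligned}
\end{equation}
Put $\omega_m=dF_{-m}\wedge d\chi=d(F_{-m}\,d\chi)$. The relation $\bar Z_yF_{-1}=Z_yF_{-2}$ gives
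\begin{equation}\label{key}
a=\omega_1(Z_1,Z_2),\qquad
b=\omega_1(Z_1,\bar Z_2)-\omega_1(Z_2,\bar Z_1)-\omega_2(Z_1,Z_2).
\end{equation}

Now let $f$ be continuous and satisfy $(M_2)$, and approximate it uniformly by $C^1$ functions $f_s$. The measure $d\chi$ is carried by $\partial\cU$. So for $m=1,2$ the measures $F_{-m}[f_s]\,d\chi$ tend to zero in total variation. Hence $\omega_1$ and $\omega_2$ tend to zero against $C^1$ test forms. The fields $Z_y$ are $C^1$, so by \eqref{key} and \eqref{comp} we have $\dbar(F^\pm[f_s]\,\dbar\chi)\to0$ weakly. Therefore $F^\pm\dbar\chi$ are closed, and Proposition~\ref{lip} applies.

\smallskip\noindent
{\bf Case (c).} Here $F^\pm$ are smooth on $\bar\cM$. Put $U(\phi)=2iF^+(\phi,1)$. Since $\cL_y=2iB_y$ at $\tau=1$, formula \eqref{dbarF} gives
\begin{equation}\label{U}
B_yU=Z_yF_{-1}.
\end{equation}
Let $\cS\subset\cN$ be the compact set lying over the boundary of $\bar\cU$, which is part of $\partial\cU$. We claim that $dF_{-1}=0$ at every point of $\cS$.

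Suppose that $N=\{\phi\in\cS:dF_{-1}(\phi)\ne0\}$ is not empty. Near a point of $N$, let $\varrho$ be whichever of $\Re F_{-1}$ and $\Im F_{-1}$ has nonzero differential. The hypersurface $\{\varrho=0\}$ contains the part of $\cN$ over $\partial\cU$ near this point. So each of its two sides lies either over $\cU$ or over the complement of $\bar\cU$. By the definition of $\cS$, both possibilities occur. Hence $N$ is a smooth hypersurface, and after a change of sign $\bar\cU$ is given locally by $\varrho\le0$.

Every disc of $N$ passes through a point $z_0\in\bar D_2$, and all discs through $z_0$ belong to $\bar\cU$. So Proposition~\ref{symp} applies at each point of $N$. Along $N$ we have $dF_{-1}=c\,d\varrho$ with $c\ne0$.

If $(M_2)$ holds, then also $dF_{-2}=c'\,d\varrho$ along $N$. The recursion gives $c\,\overline{Z_y\varrho}=c'\,Z_y\varrho$. Since $Z_y\varrho$ takes all complex values, $c=0$, a contradiction.

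If $n\ge3$, choose $p$ with $N_p\ne\emptyset$. By \eqref{U}, $dU=c\gamma\ne0$ on $N_p$. So $U_1=\Re U$ or $U_1=\Im U$ maps $N_p$ onto a set containing an interval. By Sard's theorem this set contains a number $s$ that is a regular value of both $U_1|_{N_p}$ and $U_1|_{\Gamma_p}$. By \eqref{U}, all points of $(\cS\setminus N)\cap\Gamma_p$ are critical for $U_1|_{\Gamma_p}$. Hence the nonempty compact set $\{U_1=s\}\cap\cS\cap\Gamma_p$ is contained in $N_p$. It is a regular level set there, with tangent spaces $\ker\gamma=H$. This contradicts Remark~\ref{leaf}, and the claim is proved.

Let $\tilde\chi$ be the characteristic function of $\Pi^{-1}(\bar\cU)$. By the claim and \eqref{dbarF}, the smooth forms $\dbar F^\pm$ vanish on the boundary of this set in $X$. So $\tilde\chi\,\dbar F^\pm$ is locally Lipschitz. Its derivatives are almost everywhere $\tilde\chi$ times those of $\dbar F^\pm$, and hence it is $\dbar$-closed.

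Lemma~\ref{solve}, applied to $\Theta=\tilde\chi\,dF^\pm$, gives functions $G^\pm$. They are continuous on $X$, because $\dbar G^\pm$ is locally bounded. The difference $F^\pm-G^\pm$ is holomorphic in $W$, so it equals $g^\pm\circ\pi$ there by Lemma~\ref{fiber}. Since $G^\pm=0$ on $\Pi^{-1}(\cV)$, continuity gives $F^\pm=g^\pm\circ\pi$ on $\Pi^{-1}(\partial\cV)$. Lemma~\ref{reduce} applies.

\smallskip\noindent
{\bf Case (b).} Let $N\subset\cN$ be the compact set lying over $\partial\cU$, and put $\varrho(\phi)=\min r\circ\phi$. For $\phi$ near $N$ the minimum is attained at a single nondegenerate critical point $\tau_0$. So $\varrho$ is smooth near $N$, and along $N$
\[
d\varrho(J,q)=2\Re\big(r_z(\phi(\tau_0))\cdot u(\tau_0)\big),\qquad J=(u,w).
\]
This form is not zero, by Proposition~\ref{jacobi}(a). Thus $N=\{\varrho=0\}$ is a smooth hypersurface, $\cU$ is given by $\varrho<0$, and Proposition~\ref{symp} and Remark~\ref{leaf} apply.

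We first define the normal derivative of $F_{-1}$ on $N$. Choose a rotation invariant vector field $\partial_\varrho$ near $N$ with $\partial_\varrho\varrho=1$. Since $\ev|_N$ is a submersion, there is a vector field $S$ on $N$ with $d\ev(S)=d\ev(\partial_\varrho)$. Denoting the rotations by $R_\theta$, put
\begin{equation}\label{c}
c=\frac1{2\pi}\int_0^{2\pi}e^{i\theta}\,R_\theta^*\big(S(f\circ\ev|_N)\big)\,d\theta\ \in\mathcal D'(N).
\end{equation}
For smooth $f$ this formula gives $\partial_\varrho F_{-1}|_N$, and it depends continuously on $f\in C(\partial D)$.

Let smooth functions $f_s$ tend uniformly to $f$. By $(M_1)$, $F_{-1}[f_s]\to0$ uniformly on $N$. So its tangential derivatives tend to zero in $\mathcal D'(N)$, and
\begin{equation}\label{limit}
Z_yF_{-1}[f_s]\big|_N\longrightarrow(Z_y\varrho)\,c\quad\text{in }\mathcal D'(N).
\end{equation}
The Riesz projection is bounded in $L^2$ on each rotation orbit. Hence the functions $U$ associated with $f_s$ converge in $L^2(N)$ to a limit, again denoted by $U$. By \eqref{U} and \eqref{limit},
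\begin{equation}\label{dU}
BU=\gamma(B)\,c
\end{equation}
for every smooth vector field $B$ on $N$ tangent to the fibers $N_p$.

\begin{Lem}\label{smooth}
The distribution $c$ is a smooth function.
\end{Lem}

\begin{proof}
We use standard properties of wave front sets \cite[Chapter 8]{H}, and write $\ev$ for $\ev|_N$. Let $B$ and $B'$ be tangent to the fibers $N_p$, with $\gamma(B)=0$ and $\gamma(B')=1$. By \eqref{dU},
\[
Bc=BB'U=[B,B']U=\gamma([B,B'])\,c .
\]
So the flow of any section $B$ of $H$ multiplies $c$ by a nowhere vanishing smooth function, and therefore preserves $\WF(c)$. Moreover $Vc=-ic$, so $\WF(c)$ is rotation invariant and annihilates $V$. The wave front set of $f\circ\ev$ consists of covectors $\ev^*\zeta$ with $\zeta\in T^*\partial D$. By \eqref{c}, every element of $\WF(c)$ is a rotation of such a covector.

Suppose that $\WF(c)\ne\emptyset$. Then for some $p$ and some nonzero $\zeta\in T_p^*\partial D$ the compact set
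\[
\Sigma=\{\phi\in N_p:(\phi,\ev^*\zeta)\in\WF(c)\}
\]
is not empty. The flows of sections of $H$ preserve $\ev$, so they preserve $\Sigma$. On $\Sigma$ we have $\zeta(i\phi'(1))=(\ev^*\zeta)(V)=0$, that is, $\zeta\circ t=0$. Since $T_p\partial D=T_p^\C\partial D\oplus\R t$, the space $L=\ker\zeta\cap T_p^\C\partial D$ has dimension $2n-3$. Differentiating $\zeta\circ t=0$ along the flows shows that $dt(H)\subset L$ at every point of $\Sigma$.

The form $\sigma_p|_L$ has a one-dimensional kernel $L_0$. By Proposition~\ref{symp}, $\sigma_p$ is nondegenerate on $dt(H)$, so $L=L_0\oplus dt(H)$ at every point of $\Sigma$. As $n\ge3$, there is a real linear form $\ell$ on $T_p\partial D$ that vanishes on $L_0$ but not on $L$. At a maximum point of $\ell\circ t$ on $\Sigma$, invariance under the flows forces $\ell$ to vanish on $dt(H)$. Then $\ell$ vanishes on $L$, a contradiction.
\end{proof}

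\noindent
{\it End of proof of Theorem~\ref{main}.}
By \eqref{dU} and Fubini's theorem, for almost every $p$ the restriction $U|_{N_p}$ is in $L^2$ and satisfies $dU=c\gamma$ in the sense of distributions. By Lemma~\ref{smooth} it is then smooth. If $c$ did not vanish identically on such a fiber, then by Sard's theorem $\Re U$ or $\Im U$ would have a nonempty regular level set in $N_p$. This would be a closed manifold with tangent spaces $H$, contrary to Remark~\ref{leaf}. Hence $c=0$.

The coefficients of $d\chi$ are smooth multiples of the surface measure of $N$. So by \eqref{limit}, the expressions \eqref{ab} formed with $f_s$ tend to zero as distributions. By \eqref{comp}, the currents $F^\pm\dbar\chi$ are $\dbar$-closed. Proposition~\ref{lip} completes the proof.
\end{proof}

\begin{Rem}\label{open}
It is natural to ask whether (c) holds for merely continuous $f$, which would give a single statement for smooth $D_1$. We have not proved this. For continuous $f$, case (a) needs $\chi$ to have bounded variation, and Lemma~\ref{smooth} needs $\partial\cU$ to be smooth. Also, Section~2 depends on the lifts of the discs, so our results concern complex lines only when these are the extremal discs of $D_1$, as in the ball.
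\end{Rem}

\end{document}
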